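# Domination of cost automata over Petri net languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojańczyk used games to decide whether a cost automaton is limited over a regular language. We decide a problem that is more general in two ways: the language is an arbitrary Petri net language, with acceptance by reachability, and limitedness is replaced by domination between two cost automata. This problem is Ackermann-complete. As a consequence, cost monadic logic is decidable over Petri net languages.

---

A cost automaton is a finite automaton with counters, which assigns a natural number or $\infty$ to every word. It is *limited* over a language $L$ if this function is bounded on $L$. It is *dominated* over $L$ by a second cost automaton if it is bounded on every subset of $L$ where the second one is bounded. For instance, let $L$ consist of the words
$$a^{n_1}b\cdots a^{n_k}b\;c\;a^{m_1}b\cdots a^{m_k}b\qquad\text{with } k\ge 1\text{ and }\textstyle\sum n_i=\sum m_i .$$
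Both $\min n_i$ and $\max m_i$ are computed by cost automata. Neither is limited over $L$, but by averaging, the first is dominated by the second. The language $L$ is recognised by a Petri net. It cannot be replaced here by a regular approximation, because every regular superset contains words $a^nbca^mb$ with $n$ arbitrarily large and $m$ bounded.

Limitedness is the problem behind the algorithms for star height. Over regular languages, it was decided by Hashiguchi [Has82] for one counter without resets, and by Kirsten [Kir05] for nested counters. Bojańczyk [Boj17] reduced it to Gale–Stewart games with $\omega$-regular winning conditions. Colcombet [Col09] decided domination over regular languages, and the theory was extended to finite trees, and hence to context-free languages, in [CL10]. Safe recursion schemes are treated in [BCCP20]. For Petri net languages, various unboundedness problems are decided in [CHZ18] and [ASSZ24]. The closest to our topic concerns the counting automata of [CHZ18], whose counters are never reset.

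We show that domination is decidable over Petri net languages, and we determine its complexity. Unlike limitedness, domination involves an alternation of bounds: a counterexample is a sequence of words on which one cost tends to infinity while the other stays bounded. Some cycles of the net may then be used only boundedly often, and the orders of magnitude of the unbounded counters begin to matter. The new part of the proof is a decidable certificate for such sequences. We do not obtain a reduction to games, and for regular languages our algorithm does not improve on Kirsten's.

The algorithm follows the decomposition method of Mayr, Kosaraju and Lambert [May81, Kos82, Lam92], with a rank based on dimension as in Leroux and Schmitz [LS19]. We also adapt the arguments of Karp and Miller [KM69] and Rackoff [Rac78], and the three-phase form of runs in continuous Petri nets [FH15]. Nonstandard numbers were used for cost functions in [Col13b].

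Section 1 reduces domination to a problem about expressions, called feasibility. Section 2 decides feasibility.

## 1. Reduction to feasibility of ♯-expressions

This section states the main result and removes cost automata from the problem. Its constructions are known in substance, and we give proofs for completeness.

### Cost automata and the domination problem

A *cost automaton* $\mathcal A$ is a nondeterministic finite automaton with counters $1,\dots,k$, in which each transition has a *priority* in $\{0,\dots,2k\}$. Priority $0$ does nothing. Priority $2c-1$ increments counter $c$ and resets the smaller counters. Priority $2c$ resets counters $1,\dots,c$. Counters start at zero, and the *value* of a run is the largest number that they reach. We write $[\![\mathcal A]\!](w)$ for the least value of an accepting run over $w$, or $\infty$ if there is none.

An *action* is a vector in $\mathbb Z^d$. The *effect* $\Delta(w)$ of a word of actions is its sum. The word is *enabled at* $x\in(\mathbb N\cup\{\omega\})^d$ if $x+\Delta(u)\ge0$ for all its prefixes $u$, where $\omega+z=\omega$. An *execution* is a word that is enabled at $0$ and has effect $0$.

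A *vector addition system with states* of dimension $d$ is a finite automaton, possibly with $\varepsilon$-transitions, in which every transition also carries an action. It accepts the labels of those paths from an initial to a final state whose actions form an execution. The languages obtained in this way are the *Petri net languages*.

The *domination problem* is the following. Given cost automata $\mathcal A,\mathcal B$ and a Petri net language $L$, decide whether for every $m\in\mathbb N$ the automaton $\mathcal A$ is limited over
$$L_m=\{w\in L:[\![\mathcal B]\!](w)\le m\}.$$
The limitedness problem of [Boj17] is the case where $d=0$ and $[\![\mathcal B]\!]$ is constantly zero.

Let $\mathsf F_0(x)=x+1$ and $\mathsf F_{i+1}(x)=\mathsf F_i^{x+1}(x)$. The class Ackermann consists of the problems decidable in time $\mathsf F_{p(x)}(p(x))$ for some primitive recursive $p$, see [Sch16].

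**Theorem 1.** *The domination problem over Petri net languages is decidable, and Ackermann-complete. It is primitive recursive if the dimension and the number of counters of $\mathcal B$ are fixed.*

The lower bound is immediate. If $\mathcal A$ has no accepting runs and $[\![\mathcal B]\!]=0$, the problem asks whether $L$ is empty, which is Ackermann-hard [CO21, Ler21].

We mention two consequences. Every formula of cost monadic logic is effectively equivalent, up to mutual domination, to a cost automaton [Col09, Col13a]. Hence domination between such formulas is decidable over Petri net languages. Next, for a regular language $R$ and a number $h$, Kirsten's construction (see [Boj17, Section 1]) gives a cost automaton that is limited over a language $K$ exactly when some regular language of star height at most $h$ lies between $K$ and $R$. Hence one can decide whether such a language exists for $K=L$, and also whether one exists for each of the infinitely many languages $K=L_m$.

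**Example.** The game with bound $\infty$ from [Boj17] does not characterise even limitedness over Petri net languages. Let $L=\{a^nb^n:n\in\mathbb N\}$, and let $\mathcal A$ count the letters $b$. The player who proposes runs can keep the unique run as long as the input is a prefix of a word in $L$. The only infinite run that survives is the one over $a^\omega$, which has no increments. This player wins, although $\mathcal A$ is not limited over $L$.

### ♯-expressions and the feasibility problem

A *♯-expression* is a regular expression with an additional operator $G^\sharp$, as in the S-regular expressions of [BC06]. For $n\in\mathbb N$, the language $E[n]$ is obtained by reading every $\sharp$ in $E$ as "at least $n$ iterations". Thus $E[0]\supseteq E[1]\supseteq\cdots$. We write $G^\circ$ for either $G^*$ or $G^\sharp$, and call it *starred*.

We always eliminate $\emptyset$ from proper subexpressions, using the usual rules together with $\emptyset^\sharp=\emptyset$. This preserves $E[n]$ for $n\ge1$, and can only shrink $E[0]$.

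Let $E$ be a ♯-expression over actions and $B$ a set of coordinates. We say that $E$ is *feasible* for $B$ if

> there is an $m$ such that for every $n$, the language $E[n]$ contains an execution along which the coordinates in $B$ are at most $m$.

From now on, "compute" and "reduce" mean in primitive recursive time.

**Theorem 2.** *The complement of the domination problem reduces to the feasibility problem. The dimension increases by the number of counters of $\mathcal B$.*

The main ingredient is a form of the duality between B-automata and S-expressions [BC06, Col09]. The proof uses stabilisation, as in [Leu91, Kir05, Col13a].

**Proposition 3.** *For every cost automaton $\mathcal A$ one can compute a ♯-expression $E$ such that $\mathcal A$ is not limited over a language $K$ if and only if $K$ intersects every $E[n]$.*

*Proof.* Let $Q$ be the set of states. The *summary* of a run, from any state to any state, consists of its source, its largest priority (zero for the empty run) and its target. Sets of summaries form a finite monoid $M$ under composition. The *image* of a letter, or of $\varepsilon$, is the set of summaries of the runs over it.

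For an idempotent $e$, let $e'$ consist of the triples $(q,\pi,q)\in e$ with $\pi$ even, and put $\hat e=ee'e$. Since $e'\subseteq e$ and $e'\subseteq e'e'$, the element $\hat e$ is idempotent. Also $e\hat e=\hat ee=\hat e$. As $M$ is finite, it follows that either $\hat e=e$ or $M\hat eM\subsetneq MeM$.

Let $E_{0,s}$ be the sum of the letters (and $\varepsilon$) with image $s$. Define
$$E_{h+1,s}=E_{h,s}+\sum_{s's''=s}E_{h,s'}E_{h,s''}+\sum_{\hat e=s}E_{h,e}^\sharp+E_{h,s}E_{h,s}^*,$$
where the last summand is present only for idempotent $s$. Put $h_0=|M|(9|M|+2)$. Let $E$ be the sum of the $E_{h_0,s}$ such that $s$ contains no summary from an initial to a final state. It suffices to prove the following two statements.

*If $n\ge|Q|(m+1)^k+2$, then every word in $E[n]$ has cost above $m$.* We show by induction on $h$ that a run of value at most $m$ over a word of $E_{h,s}[n]$ has its summary in $s$. Only the case of $E_{h,e}^\sharp$ needs an argument. Some state occurs at more than $(m+1)^k$ inner boundaries between iterations. A loop whose largest priority is odd increases the counter valuation lexicographically, with counter $k$ most significant. There are only $(m+1)^k$ valuations, so one of the loops on this state has even largest priority. Hence the summary is in $ee'e$.

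*If $n\ge4$, then every word of cost above $n^{h_0}$ is in $E[n]$.* An *$n$-tree* is a tree labelled by $M$ with two kinds of inner nodes. A binary node is labelled by the product of its children. A node with three or more children has all children labelled by one idempotent $e$. It is labelled $e$ if it has fewer than $n$ children, and $\hat e$ otherwise.

Suppose that the images of the letters of $w$ are the leaves of an $n$-tree with height $h$ and root $s$. Then $w\in E_{h,s}[n]$. Moreover, every summary in $s$ is realised over $w$ by a run of value at most $n^h$. For nodes with fewer than $n$ children, this follows from subadditivity of the value. At the other nodes, use the same element of $e'$ for all children except the first and last. Each of these middle pieces resets every counter that any of them touches, so the value grows by a factor of at most four.

It remains to show that every nonempty sequence over $M$ has an $n$-tree of height at most $h_0$. Let $M_i$ be the ideal of those $s$ for which $MsM$ ends a strictly decreasing chain of $i+1$ principal ideals. Thus $M_0=M$ and $M_{|M|}=\emptyset$. We prove the bound $(|M|-i)(9|M|+2)$ for sequences over $M_i$, by downward induction.

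Call a factor a *drop* if it has an $n$-tree of height at most $9|M|$ with root in $M_{i+1}$. Simon's theorem [Sim90] gives every nonempty sequence a tree of height at most $9|M|$ with the above two kinds of nodes, in which $e$ is always used in place of $\hat e$. If the sequence has no drops, this is an $n$-tree, since a lowest incorrectly labelled node would give a drop.

In general, cut the sequence greedily as $u_1v_1\cdots u_rv_ru_{r+1}$, where the $v_j$ are drops and the $u_j$ contain none. Each $u_jv_j$ has an $n$-tree of height at most $9|M|+1$ with root in $M_{i+1}$. Apply the induction hypothesis to these roots, and attach $u_{r+1}$. ∎

**Lemma 4.** *Given $E$ and an automaton with $s$ states for a language $R$, one can compute a ♯-expression $E'$, using only letters of $E$, such that $E'[n]\subseteq E[n]\cap R$ for $n\ge0$, and $E[sn]\cap R\subseteq E'[n]$ for $n\ge1$.*

*Proof.* We construct such an expression $E_{pq}$ for each pair of source and target states, by induction on $E$. Letters, sums and products are clear. For $G^*$, apply Kleene's construction to the graph whose edges are labelled by the $G_{pq}$. For $G^\sharp$, take
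$$\textstyle\sum_r (G^*)_{pr}\,\big((GG^*)_{rr}\big)^\sharp\,(G^*)_{rq}.$$
This works because some state occurs at $n+1$ of the boundaries of $sn$ iterations. ∎

*Proof of Theorem 2.* Take the product of the system for $L$ with $\mathcal B$, adding a set $B$ of coordinates for the counters of $\mathcal B$. An increment adds one. A reset is simulated by $\varepsilon$-loops that decrement the relevant coordinates, and such loops are also available at the end. A new coordinate is never smaller than the counter that it simulates, and it can be kept equal to it. So $L_m$ is the set of labels of accepted paths on which the coordinates in $B$ are at most $m$.

Take the expression for $\mathcal A$ from Proposition 3. Let $T_a$ be the sum of the transitions of the product with label $a$. Replace each letter $a$ by $T_\varepsilon^*T_a$, and append $T_\varepsilon^*$. Using Lemma 4, intersect with the set of paths from an initial to a final state. Finally, replace transitions by their actions. The result is feasible if and only if $\mathcal A$ is not limited over some $L_m$. ∎

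## 2. The feasibility problem is decidable

Theorem 1 follows from Theorem 2 and the next result.

**Theorem 5.** *Feasibility of an instance of size $x$ and dimension $d\ge 1$ is decidable in time $\mathsf F_{O(d)}(x)$.*

Fix $d$ and $B$. We view expressions as syntax trees, and name a node by its subexpression. A *parsed word* is a word together with a parse tree. The vertices of the parse tree are *occurrences* of nodes, and the children of an occurrence of a starred node are its *iterations*. For a set $J$ of coordinates, the *$J$-effect* of a word is the restriction of its effect to $J$. Vectors are measured in the maximum norm.

### Products and their refinements

A *product* is an expression
$$P=w_0\,F_1^\circ\,w_1\cdots F_k^\circ\,w_k,$$
where the $w_i$ are words of actions. The $F_i^\circ$ are its *loops*. By distributivity, every expression is a finite sum of products. Since the languages $E[n]$ decrease, a sum is feasible exactly when one of its summands is.

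A loop *touches* a coordinate if one of its actions is nonzero there. The *space* of a loop $F^\circ$ is the linear span of $\Delta(F[0])$. Its *weight* is the dimension of its space plus the number of coordinates that it touches. The *rank* of a product lists the numbers of loops of weights $2d,\dots,0$, followed by the number of nodes. Ranks are ordered lexicographically.

An *$N$-refinement* of $P$ is obtained by changing one loop in one of the following ways.

- **(R1)** Replace a subexpression $H+H'$ by one of its summands, or replace a subexpression $H^*$, possibly the whole loop, by $\varepsilon$.
- **(R2)** Choose an integer linear form $\varphi$, with coefficients in $[-N,N]$, that does not vanish on the space of the loop. Using Lemma 4, intersect the loop with the set of words whose prefixes $u$ all satisfy $|\varphi(\Delta(u))|\le N$. Replace the loop by one of the resulting products.
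- **(R3)** Choose a touched coordinate $j$ and numbers $b,b'\in[0,N]$. Intersect the loop with the set of words that take coordinate $j$ from $b$ to $b'$ inside $[0,N]$. Take one of the resulting products, and set coordinate $j$ of all its actions to zero. Precede it by an action subtracting $b$ from coordinate $j$, and follow it by one adding $b'$.

If a refinement is feasible, then so is $P$. For (R1) and (R2) this holds by inclusion. For (R3), restore the erased coordinate. It stays nonnegative, and its values change by at most $N$.

Refinements decrease the rank. In (R1) no weight increases, and the number of nodes decreases. In (R2) and (R3), consider a loop $G^\circ$ of a product in the intersection. There are words $u,u'$ such that $uG[0]^*u'$ is contained both in the language of the old loop for $n=0$ and in the regular constraint. So the new space is contained in the old one. In (R2) it is also contained in $\ker\varphi$, because a linear form that is bounded on a monoid vanishes on it. In (R3), erasing $j$ removes a touched coordinate and does not increase the dimension.

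Below we define *$N$-certificates*, whose existence can be tested in primitive recursive time, and we prove the following.

**Proposition 6.** *From a product $P$ one can compute $N$ such that the following are equivalent:*

*(a) $P$ is feasible;*

*(b) $P$ has an $N$-certificate, or one of its $N$-refinements is feasible.*

*Proof of Theorem 5.* Look for a certificate, and if there is none, recurse on all refinements. The work in one call, and the sizes of the new products, are bounded by a fixed increasing primitive recursive function $g$ of the current size.

The length function theorem for Dickson's lemma [FFSS11, SS11] gives a constant $c$, depending only on $g$, with the following property. If the $i$-th element of a sequence in $\mathbb N^r$ has norm at most $g^i(x)$, where $x\ge2$, and no element is coordinatewise greater than or equal to an earlier one, then the sequence has length at most $\mathsf F_{cr}(x)$. This applies, with $r=2d+2$, to the ranks on a branch of the recursion. So the depth of the recursion, and hence the total time, is $\mathsf F_{O(d)}(x)$. ∎

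It remains to prove Proposition 6. We first develop two tools. Flows describe words while ignoring nonnegativity, and accelerated paths describe them while ignoring the final test for zero.

### Flows

A *flow* on an expression $G$ is a real function $f$ on its nodes such that
$$f(H+H')=f(H)+f(H'),\qquad f(HH')=f(H)=f(H').$$
There is no equation at starred nodes. Let $\Delta_H(f)$ be the sum of $f(a)\cdot a$ over the action leaves $a$ of $H$, and let $\Delta(f)=\Delta_G(f)$. Counting occurrences in a parsed word of $G[0]^*$ gives a flow with the same effect as the word.

For a set $J$ of coordinates and numbers $m,n$, consider the following conditions on the starred nodes of $G$:
$$f(H)\ge n\,f(H^\sharp),\qquad\qquad |\Delta_H(f)_j|\le m\,f(H^\circ)\quad\text{for } j\in J. \tag{1}$$

**Lemma 7.** *Let $f$ be a flow on $G$ with values in $\mathbb N$. Suppose that it satisfies (1), that $\Delta(f)$ vanishes on $J$, and that $f(H^\circ)=0$ implies $f(H)=0$. Then $f$ is the flow of a parsed word in $G[n]^*$ whose prefixes have $J$-effects bounded by a constant that depends only on $G$ and $m$.*

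*Proof.* We use the Steinitz lemma [GS80]: vectors in $\mathbb R^d$ with norm at most $c$ and sum zero can be ordered so that all partial sums have norm at most $dc$.

By induction on a node $H$, we construct a multiset of $f(H)$ parsed words in $H[n]$. Their total flow is the restriction of $f$ to $H$, and their prefixes have $J$-effects bounded in terms of $H$ and $m$. Leaves are clear. At a sum we take the union, and at a concatenation we pair up the words.

Consider $H^\circ$. Put $X=f(H^\circ)$ and $Y=f(H)$, and let $c$ be the bound for $H$. If $Y=0$, take $X$ empty words, which is allowed by (1). Otherwise $X>0$. Let $\zeta$ be the mean $J$-effect of the $Y$ words for $H$. Apply the Steinitz lemma to the deviations from $\zeta$. This orders the words so that any $r$ consecutive ones have total $J$-effect within $4dc$ of $r\zeta$.

Cut this sequence into $X$ groups of size $\lfloor Y/X\rfloor$ or $\lceil Y/X\rceil$. At a ♯-node, each group has at least $n$ words. For $r\le\lceil Y/X\rceil$, condition (1) gives $\|r\zeta\|\le m+c$. Hence the prefixes of a group have $J$-effect at most $4dc+m+2c$.

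Finally, order the $f(G)$ words for the root by one more use of the Steinitz lemma. ∎

A *type* of a loop is a pair $\tau=(G^\circ,T)$. Here $G^\circ$ is a starred node of the loop, possibly its root, and is called the *head*. The set $T$ consists of nodes of $G$, contains $G$, and is closed under parents within $G$.

Given $J$, let $\mathcal L_\tau$ be the vector space of flows on $G$ that vanish outside $T$ and whose effect vanishes on $J$. An *$(m,n)$-flow of type $\tau$* is an element of $\mathcal L_\tau$ that is positive on $T$ and satisfies (1).

### Accelerated paths

To an expression $E$ we associate a graph $\mathcal N(E)$ with an entry and an exit. Actions, $\varepsilon$, sums and concatenations are treated by the usual construction with $\varepsilon$-edges.

For $G^*$, we put a state $h$, called a *hub*, between the entry and the exit. We attach a copy of $\mathcal N(G)$ by $\varepsilon$-edges from and to $h$. A passage from $h$ through this copy and back is a *round*. We also add a special edge, called a *gate*, from $h$ to itself.

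For $G^\sharp$, we use two hubs, each with its own copy and its own gate. The entry leads to the first hub, the second hub leads to the exit, and an additional gate leads from the first to the second.

A *configuration* is a state together with a vector in $(\mathbb N\cup\{\omega\})^d$. An *accelerated path* is a sequence of steps between configurations, of two kinds.

- An ordinary edge adds its action, if it has one.
- A gate can be taken from $(h,x)$ if it comes with a *justification*. This is an accelerated path, made of one or more rounds at $h$, from $(h,x)$ to some $(h,x')$ with $x'\ge x$. The step keeps the vector $x$, except that it may *raise* to $\omega$ any coordinates $j$ with $x_j<x'_j$.

Justifications are nested at most as deeply as the stars in $E$. The *size* of a path is the maximum of its length and the lengths of all nested justifications. The *word* of a path is read on its ordinary edges, ignoring justifications. For a path from entry to exit, this is a parsed word of $E[0]$. An accelerated path can be replayed from any larger vector.

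**Lemma 8.** *Consider an accelerated path in $\mathcal N(E)$ from $(\mathrm{entry},x)$ to $(\mathrm{exit},y)$, and let $n,D,\Theta\ge1$. One can fill each gate of the path with a word $u^e$, where $D$ divides $e$, so that:*

1. *$\Delta(u)$ is nonnegative on the coordinates that are finite before the gate, and positive on those that the gate raises;*
2. *the resulting word $v$ is in $E[n]$ and is enabled at $x$;*
3. *$x+\Delta(v)$ is at least $y$ where $y$ is finite, and at least $\Theta$ elsewhere.*

*Proof.* A gate of $G^\circ$ will be filled using $u\in G[n]^+$ and $e\ge n$. Every passage through a ♯-node uses a gate, so every passage through a copy of $\mathcal N(H)$ then yields a word of $H[n]$.

We prove the other assertions for paths between arbitrary states, by induction on the total number of steps, including nested ones. Remove the first step and fill the rest of the path. If that step is an ordinary edge, we are done.

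If it is a gate, obtain $u$ by filling its justification, with $\Theta$ above all finite entries of $x$. Then item 1 holds, and every power of $u$ is enabled at $x$. The requirements on the rest of the word remain true when the raised entries are replaced by sufficiently large numbers. So any sufficiently large multiple of $D$ can serve as $e$. ∎

The converse uses a Karp–Miller tree. We need no bound on the number $n$ in it.

**Lemma 9.** *For every $E$ and $x$ there is an $n$ with the following property. Every $v\in E[n]$ enabled at $x$ is the word of an accelerated path from $(\mathrm{entry},x)$ to the exit on which, outside justifications, all finite entries are at most $n$.*

*Proof.* We use induction on $E$. If a number works, then so do all larger ones. Leaves and sums are clear. For a concatenation, the first factor leaves finitely many possible vectors, and we apply the hypothesis for the second factor to each of them.

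Consider $G^\circ$. Let $n(y)$ be the number for $G$ and $y$. Let $\mathrm{Succ}(y)$ be the finite set of vectors that are reachable from $y$ in one round and have finite entries at most $n(y)$.

Build a tree with root label $x$. A node that repeats the label of a proper ancestor is a leaf. Any other node, with label $y$, has a child for each $y'\in\mathrm{Succ}(y)$. The child is labelled $y'$, unless one of its ancestors has a label $y''\le y'$, different from $y'$, with the same $\omega$-entries. In that case we choose such an ancestor, and replace by $\omega$ the entries where $y'$ and $y''$ differ. This replacement is a legal use of the gate from the hub to itself: the rounds from $y''$ to $y'$, replayed from $y'$, justify it.

By the lemmas of Dickson and König, the tree is finite. Let $Y$ be its set of labels. Choose $n$ at least $|Y|$, at least every finite entry in $Y$, and at least $n(y)$ for every $y\in Y$. We can then follow $v$ one iteration at a time, returning to a vector of $Y$ after each iteration.

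For $G^\sharp$ there are at least $|Y|$ iterations, so some vector repeats. Nothing is raised between the two repetitions, and so the rounds between them justify the gate to the second hub. We cross this gate and continue there. ∎

The next lemma adapts Rackoff's argument.

**Lemma 10.** *From $E$ and $\beta$ one can compute $\ell$ with the following property. Let $y$ have finite entries at most $\beta$. If some accelerated path leads from a given configuration to the exit with a vector at least $y$, then some such path has size at most $\ell$.*

*Proof.* For a set $Y$ of coordinates, define *$Y$-paths* by allowing the coordinates outside $Y$ to be negative, and by ignoring the finite entries of the target $y$ outside $Y$. The comparisons in justifications still concern all coordinates. We prove the lemma for $Y$-paths by induction on $|Y|$.

Let $\sigma$ be the number of states and $a$ the largest norm of an action. Let $\ell'$ be the bound for smaller sets, or $0$ if $Y$ is empty. In a path of size $\ell'$, including its justifications, a finite entry differs from its initial value by at most $\sigma\ell'a$.

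Call a configuration *low* if its finite entries in $Y$ are below $\beta+\sigma\ell'a$. Its *class* consists of its state, its set of $\omega$-entries and its entries in $Y$. Let $c$ be the number of low classes. By translating the other coordinates, a step from one configuration can be taken from every configuration of the same class.

Consider first a justification that is low at all levels of nesting. View it as a walk through the classes. Any walk that uses its steps, visits the same classes and has the same endpoints can replace it, subject to at most $d$ inequalities. These concern the coordinates outside $Y$ that stay finite: their effect must be at least $0$, or at least $1$ if they are to be raised.

Remove simple cycles as long as this preserves the set of visited classes. At most $c^2$ steps remain, and the removed cycles have effects of norm at most $ca$. Now ask how many cycles with each of these effects should be put back. This is a solvable system of integer inequalities, with a bounded number of unknowns and bounded coefficients. Such a system has a solution of bit size polynomial in its own [Pap81]. Treating nested justifications in the same way gives a computable bound $c'$ on the size of the justification.

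Now take a $Y$-path to the target. If it is low at all levels, remove repetitions of classes from it and shorten its justifications. The result has size at most $\max(c,c')$.

Otherwise, let $\gamma$ be the first configuration that is not low, where a justification is traversed before the target of its gate. The prefixes of the path and of the nested justifications that lead to $\gamma$ concatenate into a $Y$-path. Everything in it before $\gamma$ is low. So it can be shortened as above, to length at most $c$, and it then ends in a translate $\gamma'$ of $\gamma$.

The target is reachable from $\gamma$. Indeed, if $\gamma$ lies in a justification, finish the innermost one. It ends at least as high as it began, so we can replay the enclosing path from the corresponding gate. Continue outwards in the same way. By translation, the target is also reachable from $\gamma'$.

Some $j\in Y$ has a finite entry of at least $\beta+\sigma\ell'a$ in $\gamma'$. By induction there is a $(Y\setminus\{j\})$-path of size at most $\ell'$ from $\gamma'$ to the target. Coordinate $j$ stays at least $\beta$ on it, so it is a $Y$-path to the target. Thus $\max(c+\ell',c')$ is a bound for $Y$. ∎

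### Certificates

Fix a product $P=w_0F_1^\circ w_1\cdots F_k^\circ w_k$. A *frame* consists of:

- for each loop $i$, a partition of the coordinates into $I_i$ and $J_i$, with $B\subseteq J_i$;
- sets of coordinates $S_0,\dots,S_k$, with $S_0=S_k=\emptyset$ and $S_{i-1}\cup S_i\subseteq I_i$;
- for each loop $i$, a set $\mathcal T_i$ of types, such that every ♯-node of the loop is the head of one of them.

The intention is that $I_i$ contains the coordinates that are unbounded during loop $i$, and $S_i$ contains those that are unbounded just after it. There are finitely many frames. Flows in loop $i$ are always taken with $J=J_i$, and we put
$$W_i=\sum_{\tau\in\mathcal T_i}\Delta(\mathcal L_\tau).$$
This is a rational subspace, and its vectors vanish on $J_i$.

Compute an integer basis of the linear forms that vanish on $W_i$. For each form $\varphi$ in this basis, extend every action $a$ of $F_i$ by two coordinates $\varphi(a)$ and $-\varphi(a)$, called *guards*.

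A *forward pump from $x\in\mathbb N^d$* is an accelerated path from entry to exit in the extended graph $\mathcal N(F_i^*)$. It starts with $\omega$ on $S_{i-1}$, with $x$ on the other original coordinates, and with arbitrary finite values on the guards. It must end with $\omega$ on $I_i$. A *backward pump* is defined likewise, using $S_i$ and the mirror image of $F_i$, in which concatenations are reversed and actions are negated. We always mirror its word back, so that it lies in $F_i[0]^*$.

Guards have the following consequence. Apply Lemma 8 to a path that starts with finite guards. As long as the guards are finite, each word $u$ has nonnegative effect on both guards of a pair, and hence zero effect. So no guard is ever raised. It follows that:

> **(G)** Every word $u$ has its effect in $W_i$, and no coordinate of $J_i$ is raised. The $J_i$-effects of the prefixes of the filled word are bounded in terms of the initial guard values, independently of $n,D,\Theta$.

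The last assertion holds because the filled word is enabled on the guards, and each coordinate in $J_i$ is a linear combination of the forms $\varphi$.

An *$N$-certificate* is a frame that satisfies the following three conditions.

**(C1)** There are vectors $x_i,y_i\in\mathbb N^d$ and words $r_i\in F_i[0]^*$ with $y_i=x_i+\Delta(r_i)$. For $0\le i\le k$, the word $w_i$ is enabled at $y_i$ and leads to $x_{i+1}$, where $y_0=x_{k+1}=0$.

**(C2)** For the same vectors, each loop has a forward pump from $x_i$ and a backward pump from $y_i$, of size at most $N$, with words $p_i$ and $q_i$. There are vectors $a_0,\dots,a_k\in\mathbb N^d$ with $a_0=a_k=0$, and parsed words $s_i\in F_i[0]^*$ in which every node of $F_i$ occurs, such that
$$\Delta(p_is_iq_i)=a_i-a_{i-1}.$$
Moreover, $a_{i-1}+\Delta(p_i)$ and $a_i-\Delta(q_i)$ are positive on the coordinates of $J_i$ that the loop touches.

**(C3)** There is an $m$ such that for every $n$ there are real vectors $Z_0,\dots,Z_k\ge0$, with supports $S_0,\dots,S_k$, satisfying the following. For each $i$, one gets from $Z_{i-1}$ to $Z_i$ by successively adding the effects of a sequence of $(m,n)$-flows with types in $\mathcal T_i$. This sequence consists of:

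- at most $N$ *opening* flows, from $Z_{i-1}$ to a point $C$, with all points nonnegative, and positive on $S_{i-1}$;
- one *central* flow $f_\tau$ for each $\tau\in\mathcal T_i$, together leading from $C$ to a point $C'$;
- at most $N$ *closing* flows, from $C'$ to $Z_i$, with all points nonnegative, and positive on $S_i$.

For every $j\in I_i$ we require $C_j,C'_j>0$ and $|\Delta(f_\tau)_j|\le m\cdot\min(C_j,C'_j)$ for all $\tau\in\mathcal T_i$.

To test for a certificate, enumerate the frames and the shapes of the pumps, that is, their edges and raised coordinates at all levels of nesting. Then (C1) and (C2) become a sentence of Presburger arithmetic, in which words are represented by flows, using Lemma 7 with $n=0$ and $J=\emptyset$. Condition (C3) is monotone in $m$ and in $n$, so these parameters may range over the reals, and (C3) is a first-order sentence about the real field. Both theories have elementary decision procedures [Opp78, Coll75].

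### From (b) to (a)

We have already dealt with refinements, so assume that $P$ has a certificate. We first construct a skeleton that does not depend on $n$. For each $n$ we then insert words into it, keeping the coordinates of $J_i$ bounded during loop $i$.

**Cycles.** Let $m$ be an integer as in (C3). Fix an integer $\lambda$ that exceeds every $2m|\mathcal T_i|$ and every $\dim\mathcal L_\tau$. Given $n\ge1$, take a solution of (C3) for $m$ and $n+1$. We may take it to be rational, since the conditions are now linear with integer coefficients.

Divide each central flow into $\lambda$ equal parts. Arrange the parts in $\lambda$ groups, each containing one part of every type. After each group, the current point lies on the segment from $C$ to $C'$. Within a group, a coordinate $j\in I_i$ moves by at most $\frac12\min(C_j,C'_j)$. So all points from $C$ to $C'$ are positive on $I_i$.

Each part lies in the interior, relative to $\mathcal L_\tau$, of the set of $(m+1,n)$-flows. Perturb the parts of $f_\tau$ rationally, preserving their sum, so that they span $\mathcal L_\tau$. To do this, add small multiples of basis vectors to distinct parts, and subtract their total from one further part. For a small perturbation, the parts remain $(m+1,n)$-flows and the points remain positive on $I_i$.

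Clear all denominators, in all loops simultaneously, and apply Lemma 7. For loop $i$ this gives a sequence of words $u_1,u_2,\dots$, which we call opening, central and closing *cycles*. They have the following properties.

- A cycle with head $G^\circ$ is in $G[n]^+$ and has zero $J_i$-effect.
- The effects of the central cycles span $W_i$.
- There is a constant $c$, independent of $n$, that bounds the number of cycles and the $J_i$-effects of their prefixes.

**The skeleton.** For $t\in\mathbb N$, use the word $p_i^ts_i^tr_iq_i^t$ in loop $i$. It leads from $x_i+ta_{i-1}$ to $y_i+ta_i$, possibly through negative values. After $p_i^ts_i^h$, for $0\le h\le t$, the vector is
$$x_i+(t-h)\big(a_{i-1}+\Delta(p_i)\big)+h\big(a_i-\Delta(q_i)\big).$$
This is at least $t$ on the touched coordinates of $J_i$. Fix $t\ge c$ so large that these coordinates are at least $c$ throughout the *middle part* $s_i^tr_i$, for every $i$.

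Join $t$ copies of the forward pump at the root hub. The result is a forward pump from $x_i+ta_{i-1}$. Indeed, after the first copy all of $I_i$ is $\omega$, and after $h$ copies the vector on $J_i$ is
$$x_i+(t-h)a_{i-1}+h\big(a_{i-1}+\Delta(p_i)\big)\ge x_i.$$
The guards only need sufficiently large initial values. Do the same with the backward pump. None of these choices depends on $n$.

**Insertions.** Fix $n$ and its cycles. In each loop we make three kinds of insertions.

First, into every occurrence of a ♯-node in the middle part, insert $u^n$, where $u$ is a central cycle with that head. If the loop itself is a ♯-node, make such an insertion at the start of the middle part. Let $\Theta$ exceed the sum of the norms of all actions in the resulting middle part and in the cycles.

Second, fill the two repeated pumps using Lemma 8, with this $\Theta$. For $D$, take the index in $W_i\cap\mathbb Z^d$ of the group generated by the effects of the central cycles. By (G), the total effect of all insertions so far lies in this group. Choose integers $e_h$, zero for the noncentral cycles, such that $\sum_he_h\Delta(u_h)$ cancels this total.

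Third, insert $u_h^{K+e_h}$ into the $h$-th copy of $s_i$, at an occurrence of its head in the skeleton. If the head is the root of the loop, insert it at the start of that copy. The number $K$ is common to all loops. It is chosen last, and is sufficiently large.

**Verification.** The resulting word is in $P[n]$. Loop $i$ leads from $x_i+ta_{i-1}+KZ_{i-1}$ to $y_i+ta_i+KZ_i$. Hence the total effect is zero, and the words $w_i$ are enabled. For large $K$ the filled pumps stay nonnegative, because $Z_{i-1}$ and $Z_i$ are positive on the coordinates where the pumps assumed $\omega$.

Consider the middle part. An untouched coordinate is constant. A touched coordinate of $J_i$ is at least $c$ in the skeleton, and the insertions displace it by at most $c$, so it stays nonnegative.

Now let $j\in I_i$. At any position in the middle part, its value is $Kz_j+O(1)$. Here $z$ is the corresponding point on the polygonal line traced by the cycles from $Z_{i-1}$ to $Z_i$, and the error is independent of $K$. From $C$ to $C'$, the number $z_j$ is bounded below by a positive constant. The same holds before $C$ if $j\in S_{i-1}$. In these cases a large $K$ suffices.

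Suppose that we are before $C$ and $j\notin S_{i-1}$. The forward pump leaves at least $\Theta$ in coordinate $j$. The completed copies of opening cycles add $Kz_j\ge0$. The rest of the middle part and the current copy of a cycle subtract less than $\Theta$. So the value is nonnegative. Positions after $C'$ are symmetric, counting backwards from the end of the loop.

The word is therefore an execution. During loop $i$, the coordinates of $J_i$ are bounded independently of $n$: in the pumps by (G), and in the middle part by the skeleton and $c$. Since $B\subseteq J_i$ for all $i$, the product is feasible.

### From (a) to (b)

The number $N$ is the maximum of the bounds that appear in Steps 2, 3 and 4 below. Each of them is computed from $P$ alone.

Assume that $P$ is feasible and that none of its $N$-refinements is. Choose parsed executions $\rho_n\in P[n]$ with a common bound on the coordinates in $B$. For all but finitely many $n$, the following hold in every loop of $\rho_n$.

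- **(i)** Every node occurs.
- **(ii)** No form allowed in (R2) is bounded by $N$ in absolute value on the effects of all prefixes.
- **(iii)** Every touched coordinate exceeds $N$ somewhere.

Indeed, if one of these failed infinitely often, the pigeonhole principle and Lemma 4 would give a feasible refinement of kind (R1), (R2) or (R3), respectively. For (i), note that when $n\ge1$, a topmost missing node is a summand or the body of a $*$.

Fix a nonprincipal ultrafilter on $\mathbb N$. We regard $(\rho_n)$ as a single parsed word
$$\rho=w_0v_1w_1\cdots v_kw_k$$
in the ultrapower, with numerical data in the ordered field ${}^*\mathbb R$. A number is *finite* if its absolute value is bounded by an ordinary integer, and "finitely many" has its ordinary meaning. By Łoś's theorem, a first-order statement holds for $\rho$ exactly when it holds for almost all $\rho_n$, in the sense of the ultrafilter.

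Let $J_i$ consist of the coordinates whose maximum along $v_i$, endpoints included, is finite. Let $I_i$ be its complement. Let $S_i$ consist of the coordinates that are infinite during $w_i$. These sets satisfy the requirements of a frame.

**Step 1: blocks and types.** A *stretch* is a sequence of consecutive iterations in one occurrence of a starred node $G^\circ$ of loop $i$. A nonempty stretch is a *block* if its $J_i$-effect is zero, and every node of $G$ occurs in it either not at all or infinitely often.

**Claim.** *Mark finitely many vertices in the parse tree of $v_i$. There are finitely many disjoint blocks that avoid the marks and contain all but finitely many vertices.*

*Proof.* We prove this for the subtree at any occurrence of a node, by induction on the node. Only starred nodes need an argument. Set aside the iterations that contain marks. We show that every remaining stretch splits into finitely many blocks and single iterations. For this we use an inner induction on the number of distinct nodes occurring in the stretch.

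The values of the coordinates in $J_i$ range over a finite set. From the first boundary of the stretch, go to the last boundary with the same values, set aside the next iteration, and repeat. This splits the stretch into finitely many single iterations and stretches with zero $J_i$-effect.

If such a stretch is nonempty and is not a block, then some node occurs in it a finite, nonzero number of times. Set aside the iterations that contain this node. What remains is finitely many stretches with fewer distinct nodes, which completes the inner induction. Finally, apply the outer induction to the finitely many iterations that were set aside. ∎

Mark one occurrence of every ♯-node, using (i). For each $j\in I_i\setminus S_{i-1}$, also mark an action after which coordinate $j$ is infinite. Apply the claim. The type of a block consists of its starred node and the set of nodes that occur in it. Let $\mathcal T_i$ be the set of these types. A marked occurrence of a ♯-node has infinitely many iterations, so some of them form one of the blocks. Thus we have a frame.

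A *limit flow* is a flow over ${}^*\mathbb R$ that is an $(m,n)$-flow for some finite $m$ and all finite $n$. The flow of a block is a limit flow. This is because every occurrence of a ♯-node has infinitely many iterations, and the $J_i$-effects of the factors of $v_i$ have a common finite bound.

We shall also need the following fact:
$$\text{every integer form vanishing on } W_i\text{ has a finite bound on the effects of the prefixes of } v_i. \tag{2}$$
It suffices to consider a prefix of a block of type $\tau=(G^\circ,T)$. Adding finitely many actions completes it to a parsed word of $G[0]^*$ that uses only nodes of $T$. The flow $f$ of this word has finite $J_i$-effect. By Łoś's theorem, some ordinary flow $f'$ supported in $T$ has the same $J_i$-effect. Then $f-f'$ satisfies the equations of $\mathcal L_\tau$, so the form vanishes on its effect. Hence the form is finite on every prefix, including one where its absolute value is largest. This proves (2).

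**Step 2: condition (C3).** List the blocks of all loops in order. Their flows, and the vectors before and after them, satisfy a finite system of linear equations with ordinary coefficients. The equations say that each flow lies in its space $\mathcal L_\tau$, that each block adds its effect, and that the finite words before, between and after the blocks add their effects, starting and ending at zero.

By Łoś's theorem this system has an ordinary solution that agrees with the given one on all finite unknowns. Subtract it. The finite unknowns become zero, the infinite ones change by finite amounts, and the constant terms disappear. The flows remain limit flows of the same types, since all their nonzero values were infinite.

For loop $i$, we obtain nonnegative points $z_0,\dots,z_r$ and limit flows $f_1,\dots,f_r$ with $z_h=z_{h-1}+\Delta(f_h)$. The endpoints $Z_{i-1}=z_0$ and $Z_i=z_r$ are shared with the neighbouring loops, and have supports $S_{i-1}$ and $S_i$. By the choice of marks, every $j\in I_i$ is positive at one of the points. The number $r$ is finite, but we have no bound on it. We now rearrange this sequence.

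For $x,y\in{}^*\mathbb R$, write $[x]\le[y]$ if $|x|\le c|y|$ for some finite $c$. The resulting classes, called *magnitudes*, are linearly ordered. The least one is $[0]$, and the others form a dense order without endpoints. Being a limit flow of a given type depends only on the signs of finitely many linear forms in the flow, and on comparisons between their magnitudes.

Let $g_\tau$ be the sum of those $f_h$ that have type $\tau$. Call a limit flow $f$ of type $\tau\in\mathcal T_i$ *small* if $[f(H)]\le[g_\tau(H)]$ for all nodes $H$. A *profile* is a $d$-tuple of magnitudes. Draw an edge from $\pi$ to $\pi'$ if some small flow $f$ satisfies, for all $j$,
$$\pi'_j=\max\big(\pi_j,[\Delta(f)_j]\big),\qquad\text{and}\qquad \Delta(f)_j<0\ \Rightarrow\ [\Delta(f)_j]\le\pi_j.$$
Put $\mu_j=\max_h[(z_h)_j]$. The running maxima of the profiles of $z_0,\dots,z_r$ form a path from the profile of $z_0$ to $\mu$. We bound the length of a shortest such path.

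Every flow over ${}^*\mathbb R$ can be written as a finite sum $\sum_l\kappa_l\theta_l$, where the $\theta_l$ are real vectors and the $\kappa_l$ are positive with strictly decreasing magnitudes. To see this, let $\kappa_1=\|f\|$, let $\theta_1$ be the standard part of $f/\kappa_1$, and repeat with $f-\kappa_1\theta_1$, which has smaller support and smaller magnitude. For a real linear form $\psi$, the number $\psi(f)$ has the sign of the first nonzero $\psi(\theta_l)$ and has magnitude $[\kappa_l]$. If there is no such $l$, it is zero.

Let $\Omega$ consist of $[0]$, the entries of $\mu$, and all $[g_\tau(H)]$. The *order type* of a profile records the comparisons among its entries and the elements of $\Omega$. Suppose that $\pi$ precedes $\tilde\pi$ on a path to $\mu$, and that they have the same order type. Then some strictly increasing map $\alpha$ fixes $\Omega$ and sends $\tilde\pi$ to $\pi$. By density, it extends to the finitely many magnitudes in the rest of the path and in the decompositions of its flows.

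In each of these flows, replace $\kappa_l$ by a positive number of magnitude $\alpha([\kappa_l])$. Every linear form keeps its sign, and its magnitude is transformed by $\alpha$. So we again obtain small flows, and they give a path from $\pi$ to $\mu$. This shortens the original path.

A shortest path therefore repeats no order type, and its length is at most $(2|\Omega|+2d)^d$. The size of $\Omega$ is bounded in terms of $P$. We take $N$ at least the resulting bound.

Suppose that $z\ge0$ has profile $\pi$, and that $f$ witnesses an edge from $\pi$ to $\pi'$. For every sufficiently small real $\epsilon>0$, the vector $z+\epsilon\Delta(f)$ is nonnegative and has profile $\pi'$. In this way we obtain at most $N$ opening flows, leading from $Z_{i-1}$ to a point $C$ with profile $\mu$. Positive coordinates stay positive along the way. The same argument with $-\Delta$, starting from $Z_i$, gives at most $N$ closing flows from a point $C'$ with profile $\mu$.

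Since the flows are small, we can choose the numbers $\epsilon$ so that the opening and closing flows of type $\tau$ sum to at most $g_\tau/2$. Let the central flow $f_\tau$ be $g_\tau$ minus this sum. Its values have the same magnitudes as those of $g_\tau$. This gives the first condition in (1), and the triangle inequality gives the second. So $f_\tau$ is a limit flow of type $\tau$.

The central flows lead from $C$ to $C'$, because the total flow is unchanged. In coordinate $j$, the effects of all the $f_h$, and of all opening and closing flows, have magnitude at most $\mu_j$. Hence $[\Delta(f_\tau)_j]\le\mu_j=[C_j]=[C'_j]$. Also $\mu_j\ne[0]$ for $j\in I_i$.

Thus there is a finite $m$ such that, for every finite $n$, the constraints in (C3) have a solution in ${}^*\mathbb R$. By Łoś's theorem they have one in $\mathbb R$.

**Step 3: the linear system of the product.** Consider unknown vectors $X_i,Y_i$ and an unknown flow $f_i$ on each $F_i$. Impose the flow equations, together with
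$$X_i+\Delta(f_i)-Y_i=0,\qquad X_{i+1}-Y_i=\Delta(w_i),$$
where $Y_0=X_{k+1}=0$. Write this system as $A\xi=b$. Every $\rho_n$ gives a nonnegative solution.

Call an unknown *free* if it is positive in some nonnegative solution of $A\xi=0$. By Farkas' lemma, one can compute an integer row vector $\eta$ such that $\eta A$ is nonnegative, and is positive at every unknown that is not free. Put $\beta=|\eta b|$. In a nonnegative solution of $A\xi=b$, every unknown that is not free is at most $\beta$.

Let $\varphi_i$ be the linear form given by the entries of $\eta$ at the equation $X_i+\Delta(f_i)-Y_i=0$. For any flow $f$ on $F_i$, evaluate $\eta A\xi$ with $f_i=f$ and all other unknowns zero. This gives
$$\varphi_i(\Delta(f))=\sum_H(\eta A)_{f_i(H)}\,f(H).$$
So $\varphi_i$ is nonnegative on the effects of $F_i[0]^*$. It is at most $\beta$ on the effect of loop $i$ in each $\rho_n$.

A prefix or suffix of a word in $F_i[0]^*$ can be completed to such a word by at most $|F_i|$ actions, where $|F_i|$ is the number of nodes. Let $\delta$ be $|F_i|$ times the largest absolute value of $\varphi_i$ on an action of $F_i$. Then $\varphi_i$ is at least $-\delta$ on all prefixes and suffixes. Hence it lies in $[-\delta,\beta+\delta]$ on the prefixes of loop $i$ in $\rho_n$.

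Take $N$ at least $\beta+\delta$ for every loop, and at least the norm of $\eta$. By (ii), the form $\varphi_i$ vanishes on the space of the loop. By (i), the loop has a flow that is positive on all nodes. The displayed identity now shows that every $(\eta A)_{f_i(H)}$ is zero. So all the unknowns $f_i(H)$ are free.

**Step 4: conditions (C1) and (C2).** Let $\ell$ be the largest bound given by Lemma 10 for the parameter $\beta+1$, over all frames, all loops extended by guards, and both directions. Let $a\ge1$ bound the norms of their actions. Take $N\ge\beta+1+\ell a$.

Let $\bar x$ be the vector before $v_i$, with its infinite entries replaced by $\omega$. By (2), we can extend it by finite guard values so that $v_i$ is enabled at $\bar x$. Let $n_0$ be given by Lemma 9 for $\bar x$ and the extended $F_i^*$.

For almost all $n$, loop $i$ of $\rho_n$ has the following properties. It starts from a vector that agrees with $\bar x$ outside $S_{i-1}$, it is enabled at $\bar x$, it belongs to $F_i[n_0]^*$, and every coordinate of $I_i$ exceeds $n_0$ in it. Fix one $n$ for which this and (iii) hold, for all loops and in both directions. Take $x_i,y_i,r_i$ from $\rho_n$. They satisfy (C1).

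Lemma 9 gives an accelerated path from $\bar x$ with word $r_i$. It ends with $\omega$ on $I_i$. By (iii), we can choose for each touched coordinate a position of this path where it exceeds $N$.

We now make the touched coordinates large simultaneously, adapting an argument from [LS19]. Begin with the target that is $\omega$ on $I_i$ and zero elsewhere. Process the chosen positions from last to first. The current target is reachable from the current position, so by Lemma 10 it is reachable in at most $\ell$ steps. These steps leave the coordinate chosen at this position above $\beta$. We may therefore increase that entry of the target to at least $\beta+1$. The new target is reachable from this position, and hence from all earlier ones.

A last use of Lemma 10 gives a forward pump from $x_i$, of size at most $N$, that ends above $\beta$ on all touched coordinates. Let $p_i$ be its word. Obtain $q_i$ symmetrically. By (G), the coordinates of $J_i$ are never raised. So for every touched $j\in J_i$,
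$$(x_i+\Delta(p_i))_j>\beta\qquad\text{and}\qquad(y_i-\Delta(q_i))_j>\beta. \tag{3}$$

Take a nonnegative integer solution of $A\xi=0$ in which all free unknowns are very large. Let $a_i$ be its value of $Y_i=X_{i+1}$. Subtract the flows of $p_i$ and $q_i$ from its flow $f_i$. By Step 3, the difference is positive on all nodes. By Lemma 7 with $n=0$ and $J=\emptyset$, it is the flow of a parsed word $s_i$. Then $\Delta(p_is_iq_i)=a_i-a_{i-1}$.

Finally, let $j\in J_i$ be touched. If $(X_i)_j$ is free, then $(a_{i-1})_j$ is large, so $(a_{i-1}+\Delta(p_i))_j>0$. Otherwise $(x_i)_j\le\beta$, and (3) gives $\Delta(p_i)_j>0$. The argument for $a_i-\Delta(q_i)$ is the same. This proves (C2).

Hence $P$ has an $N$-certificate. Proposition 6 is proved, and with it Theorems 5 and 1. ∎
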